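# Gedanken experiments without approximation: Kerr-Newman black holes cannot be overcharged or overspun

Claude

*Autonomous unpublished manuscript*

**Abstract.** The gedanken experiment of Sorce and Wald tests the weak cosmic censorship conjecture by expanding in the strength of the infalling matter, and its higher-order extensions remain statements about Taylor coefficients. We remove the expansion. Let a Kerr-Newman black hole of area $A_0$ absorb matter obeying the null energy condition and settle to a Kerr-Newman geometry with unrestricted parameters. Without assuming symmetry, smallness or a final event horizon, we prove that the final geometry is a black hole whose inner and outer horizon areas satisfy $A_-\le A_0\le A_+$. Both inequalities are strict unless the final hole is isometric to the initial one. This is the exact form of the Sorce-Wald inequality, and it is stronger than the second law. For nonrotating holes, every final state that it allows is attained. If the late-time metric is only $\varepsilon$-close to Kerr-Newman, the exact Sorce-Wald inequality holds up to $O(\varepsilon)$.

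## I. Introduction

Gravitational collapse produces singularities, and general relativity cannot predict what emerges from them. The theory remains predictive for distant observers if the singularities lie behind event horizons. That they do is Penrose's weak cosmic censorship conjecture (WCCC) [1].

A Kerr-Newman (KN) geometry with mass $M$, angular momentum $J=Ma$ and charge $Q$ has a horizon only if $h=M^2-a^2-Q^2\ge0$. Wald [2] showed that a test particle cannot make $h$ negative when the hole is extremal. Hubeny [3] found apparent violations for nearly extremal holes. Sorce and Wald [4] removed them by including the backreaction to second order in a parameter $\lambda$. When their first-order inequality is saturated, they obtain

$$
h(\lambda)\ge\left(\frac{(J_0^2-M_0^4)Q_0\,\delta Q-2J_0M_0^2\,\delta J}{M_0(M_0^4+J_0^2)}\,\lambda+\sqrt{h_0}\right)^2 \tag{1}
$$

up to third-order terms. The subscript $0$ refers to the initial hole.

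The square in Eq. (1) can vanish, and then higher orders decide the sign of $h$. Wang and Jiang [5] derived the $k$th-order inequalities for spherical perturbations of Reissner-Nordström (RN) holes and checked the sign through order 100. The order-by-order method was extended to Kerr [6] and KN [7] holes. Lü, Wu and Lü [8] treated all orders for a broad class of black holes, taking the second law as an assumption; see also [9]. Recently, Furugori, Yoshida and Yoshimura [10] observed that infalling matter generically creates a trapped surface, which the final geometry must accommodate. This excludes superextremal RN by a theorem of Mars and Senovilla [11]. For KN their calculation stops at second order, and they ask whether a superextremal rotating geometry can contain closed trapped surfaces. Nonperturbative censorship results are available in spherical symmetry [12].

For rotating holes, these gedanken experiments do not decide the outcome of a process of finite strength. We prove that, for a process of any strength and shape,

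$$
h\ge\left(M-\frac{Q^2}{2M}-\frac{A_0}{8\pi M}\right)^2, \tag{2}
$$

where $A_0$ is the initial horizon area, and we determine the case of equality.

Our tool is the focusing argument of Penrose [13] and Hawking [14]. One half of Eq. (2) is a finite-time form of Hawking's area theorem, proved by a comparison with a minimizing surface of the kind used in [15]. The other half bounds the area of the final *inner* horizon, and comes from following the light front of the initial horizon through the final geometry. To our knowledge, this bound, the resulting inequality (2) without symmetry, and its rigidity are new.

The paper is organized as follows. Section II describes the geometry and the assumptions. Section III presents the exact inequality and its consequences, and Sec. IV concludes. Appendix A estimates the area of light fronts, and Appendix B derives the inequality. Appendix C addresses the question raised in [10].

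## II. Perturbed geometry of KN black holes

In ingoing coordinates the KN metric is

$$
ds^2=-\frac{\Delta}{\rho^2}(dv-a\sin^2\!\theta\,d\varphi)^2+2\,dr\,(dv-a\sin^2\!\theta\,d\varphi)+\rho^2d\theta^2+\frac{\sin^2\!\theta}{\rho^2}\left[(r^2+a^2)d\varphi-a\,dv\right]^2, \tag{3}
$$

with $\Delta=(r-M)^2-h$ and $\rho^2=r^2+a^2\cos^2\theta$. If $M>0$ and $h\ge0$, the horizons lie at $r_\pm=M\pm\sqrt h$ and have areas

$$
A_\pm=4\pi(r_\pm^2+a^2)=8\pi\left(M^2-\tfrac12Q^2\pm M\sqrt h\right). \tag{4}
$$

The future-directed principal null vectors are

$$
L=2(r^2+a^2)\partial_v+\Delta\,\partial_r+2a\,\partial_\varphi,\qquad N=-\partial_r,\qquad g(L,N)=-2\rho^2 .
$$

Their expansions are $2r\Delta/\rho^2$ and $-2r/\rho^2$. Let $S_r$ denote a sphere of constant $v$ and $r$. For any function $c(r)\ge0$, the field $L+cN$ is causal, changes $r$ at the rate $\Delta-c$, and carries these spheres onto one another.

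The area element of $S_r$ is $\sqrt P\sin\theta\,d\theta\,d\varphi$, where

$$
\begin{aligned}
P&=(r^2+a^2)^2-a^2\Delta\sin^2\theta=(r^2+a^2)^2\cos^2\theta+U\sin^2\theta,\\
U&=r^4+a^2r^2+2Ma^2r-a^2Q^2 .
\end{aligned} \tag{5}
$$

We write $\mathcal A(r)$ for its area. For $r>0$, the sphere is spacelike exactly when $U>0$. Since $rU'-U=3r^4+a^2r^2+a^2Q^2>0$, we then have $U'>0$ and $\partial_rP>0$.

The normal planes of $S_r$ are spanned by axisymmetric vectors with no $\theta$ component. Hence the expansion along a normal $Z$ is

$$
\vartheta_Z=Z(r)\,\frac{\partial_rP}{2P}. \tag{6}
$$

In particular, the spheres have positive mean curvature in any spacelike slice that they foliate. If $u$ is the future unit normal of the slice and $\nu$ is the outward unit normal of $S_r$, the null normals $\ell_\pm=u\pm\nu$ satisfy

$$
\ell_+(r)\,\ell_-(r)=-\Delta/\rho^2,\qquad \ell_+(r)>\ell_-(r). \tag{7}
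$$

So the outgoing expansion is positive wherever $\Delta>0$.

The experiment takes place on $\mathcal D=\{\tau\ge0,\ r\ge r_0\}\times S^2$, with $r_0>0$ and a smooth Lorentzian metric $g$. The slices $\Sigma_\tau$ are spacelike and $\tau$ increases to the future. From asymptotic flatness we need only that $|dr/d\tau|$ is bounded on causal curves during bounded intervals of $\tau$.

We say that a compact, countably rectifiable two-dimensional subset $C$ of a slice *encloses* a set if it meets every curve in the slice from that set to infinity. Its area is $|C|$. We make four assumptions.

**(i) Initial black hole.** In the interior of $\Sigma_0$, a smooth sphere $B$ separates $r=r_0$ from infinity. Near $B$ the spacetime is a KN black hole with parameters $(M_0,a_0,Q_0)$, possibly extremal, and $B$ is a section of its future horizon, of area $A_0$. Every $C$ enclosing $B$ has $|C|\ge A_0$, with equality only if $C\supset B$.

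**(ii) Null energy condition.** $R_{ab}k^ak^b\ge0$ for every null $k^a$.

**(iii) Stability condition.** For $\tau\ge T$, with some $T>0$, the metric is Eq. (3), where $\tau=v-w(r)$ and $w'=1$ at large $r$. The real parameters $(M,a,Q)$ are not required to describe a black hole.

**(iv) Absorption condition.** Let $F$ be the causal future in $\mathcal D$ of the compact part of $\Sigma_0$ bounded by $B$. The boundary portion $\{r=r_0,\ 0\le\tau\le T\}$ lies in the interior of $F$, relative to $\mathcal D$.

Before the time $T$ the coordinates are arbitrary labels. Condition (iv) says that the matter has fallen in: the final stationary region reaches behind the light front emitted from $B$. Some such condition is necessary, since a distant charged shell can have a superextremal exterior.

Nothing is assumed about $r<r_0$. The inner boundary may be timelike, so $\mathcal D$ need not be globally hyperbolic, and a naked singularity behind that boundary is not excluded in advance. The minimizing property in (i) holds whenever the exterior of $B$ is foliated by spheres of positive mean curvature (Appendix A).

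The perturbative setting is a special case. Let $g(\lambda)$ be a smooth asymptotically flat family that extends across the background horizon $r=r_h$, agrees with the background near $B$, and obeys (ii) and (iii). The positive mean curvature of the spheres in $\Sigma_0$ persists for small $\lambda$, which gives (i).

To check (iv), put $r_0=r_h-\eta$ and follow the background timelike field $L+2\eta^2N$ into the past from $r=r_0$. Along it, $x=r_h-r$ obeys

$$
\dot x=x\left(x-2\sqrt{h_0}\right)-2\eta^2,\qquad x(0)=\eta .
$$

While $x$ is positive, it decreases and satisfies $x(t)\ge\eta e^{-2M_0t}-2\eta^2t$. For small $\eta$ these curves therefore reach $\Sigma_0$ inside $B$. They and their neighbors remain timelike for small $\lambda$. Thus (iv) holds, and the choice of $\eta$ is uniform up to extremality.

## III. Gedanken experiments without approximation

The following result, proved in Appendix B, replaces the sequence of perturbation inequalities.

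**Theorem 1.** *Under (i)–(iv), the final geometry has $M>0$, $h\ge0$ and $r_+>r_0$. Moreover,*

$$
A_-\le A_0\le A_+ . \tag{8}
$$

*If either inequality is saturated, then $(M,a^2,Q^2)=(M_0,a_0^2,Q_0^2)$.*

By Eq. (4), this is the inequality (2). Expanding $(A_0-A_+)(A_0-A_-)\le0$ gives the equivalent form

$$
M^2\ge\frac{A_0}{16\pi}+\frac{Q^2}{2}+\frac{\pi(Q^4+4J^2)}{A_0}. \tag{9}
$$

The right side is the Christodoulou-Ruffini mass formula [16], evaluated with the initial area and the final charges. Although the theorem allows arbitrarily close approach to it in the nonrotating case, as shown below, equality requires that the parameters do not change. Exactly reversible transformations therefore do not occur.

Equation (9) does not follow from $h\ge0$ and the second law, because those two conditions allow any extremal final state of area larger than $A_0$. In contrast, Eq. (8) bounds the final surface gravity from below:

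$$
\kappa=\frac{A_+-A_-}{4MA_+}\ge\frac1{4M}\left(1-\frac{A_0}{A_+}\right).
$$

Every process satisfying (i)–(iv) that changes the hole leaves it strictly subextremal. This does not conflict with the violations of the third law found by Kehle and Unger [17]. It shows that their exactly extremal region cannot reach far enough inward for (iv) to hold.

We next recover the perturbative results. Since $A_0/8\pi=M_0^2-Q_0^2/2+M_0\sqrt{h_0}$, the bracket in Eq. (2) equals

$$
\frac{2M_0\delta M-Q_0\delta Q}{M_0}\,\lambda-\sqrt{h_0}
$$

to first order in $\lambda$ and $\sqrt{h_0}$. Saturation at first order means, near extremality, $\delta M=(M_0J_0\delta J+M_0^3Q_0\delta Q)/(M_0^4+J_0^2)$. Substitution gives Eq. (1).

For $a=a_0=0$, Eq. (9) becomes

$$
M-\frac{Q^2}{2r_h}-\frac{r_h}{2}\ge0, \tag{10}
$$

where $r_h$ is the initial horizon radius. For a family with $\lambda\ge0$, the left side vanishes at $\lambda=0$, so its first nonzero derivative is positive. Its $k$th derivative is

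$$
\delta^kM-\frac1{2r_h}\sum_{i=0}^k\binom ki\,\delta^{k-i}Q\,\delta^iQ ,
$$

which is the $k$th-order expression of [5]. All of those inequalities thus follow from Eq. (10), now also for nonspherical processes.

In the nonrotating case no further restriction exists. Suppose that Eq. (10) holds strictly, and let $f_0$ and $f_1$ be the functions $\Delta/r^2$ of the initial and final states. Then $f_1(r_h)<0=f_0(r_h)$, so $f_1<f_0$ on some interval $|r-r_h|\le\eta<r_h$. Consider the Bonnor-Vaidya metric [18]

$$
ds^2=-f\,dv^2+2\,dv\,dr+r^2d\Omega^2,\qquad f=(1-\chi)f_0+\chi f_1,
$$

where $\chi(v)$ rises smoothly and monotonically from $0$ to $1$ on $b\le v\le2b$. For null $k$ with angular part $k_\perp$,

$$
R_{ab}k^ak^b=\frac{\chi'(f_0-f_1)}{r}(k^v)^2+\frac{2\left[(1-\chi)Q_0^2+\chi Q^2\right]}{r^4}|k_\perp|^2 .
$$

Take $r_0=r_h-\eta$, and choose $w$ with $w(r_h)=0$, $w'>0$, $w'f_0<2$ and $w'f_1<2$. The slices are then spacelike. Condition (i) holds with $B$ at $v=0$, $r=r_h$, and (iii) holds with $T=2b-w(r_0)$.

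For small $b$, the part of $\mathcal D$ where $\chi'\ne0$ lies in $|r-r_h|\le\eta$, which gives (ii). The front $dr/dv=f/2$ from $B$ moves only by $O(b)$ up to $v=3b$. Ingoing radial rays fill the region behind it, which gives (iv). Hence *one RN hole can be turned into a different RN geometry under (i)–(iv) if and only if Eq. (10) holds strictly.*

A realistic process leaves radiation tails, so (iii) will hold only approximately. The inequality is stable under this change.

**Theorem 2.** *Fix $r_0$ and $w$. Fix also a compact set of parameters for which $M>0$, $\Delta(r_0)\ne0$, and the KN slices are spacelike. There are constants $\varepsilon_0,C>0$ with the following property. Assume (i), (ii) and (iv). Suppose that, for $\tau\ge T$, the metric is within $\varepsilon<\varepsilon_0$ of one of these KN metrics in the uniform $C^1$ norm. Then*

$$
h\ge\left(M-\frac{Q^2}{2M}-\frac{A_0}{8\pi M}\right)^2-C\varepsilon . \tag{11}
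$$

The norm refers to components in $\tau$ and the Cartesian coordinates associated with $(r,\theta,\varphi)$. The constants do not depend on $T$, on the initial hole, or on the process.

Finally, Appendix C proves a local obstruction of the kind sought in [10].

**Theorem 3.** *For $h<0$, the region $r>0$, $U(r)>0$ of the KN spacetime contains no closed spacelike surface whose two future null expansions are everywhere nonpositive.*

For superextremal Kerr with $M>0$, this region is all of $r>0$. For $aQ\ne0$, it omits a core that contains closed timelike curves.

## IV. Conclusions

We have carried out the Sorce-Wald gedanken experiment without a perturbative expansion and without symmetry. The final state is always a black hole, and the initial area lies between its inner and outer horizon areas. This statement contains the second-order square of [4] and all the inequalities of [5]. It also excludes extremal final states other than the initial one, and it is stable under small departures from stationarity.

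These results do not prove the WCCC in general. As in the earlier gedanken experiments, we assume that the exterior stays regular during the infall and approaches the KN family. We have shown that every allowed final state is attained only for nonrotating holes. The rotating case of this converse remains open here.

## Appendix A: Area of light fronts

We use three standard facts.

First, causal curves parametrized by $\tau$ have locally bounded speed and cannot reach infinity in finite time. By the limit curve theorem, $F\cap\Sigma_\tau$ is compact, and the causal past of a closed subset of a slice is closed.

Second, consider a causal curve in $r>r_0$ from a spacelike submanifold to a point $p$. It can be deformed into a timelike curve from the submanifold to $p$, unless it is a normal null geodesic with no focal point before $p$ ([19], Theorem 10.51).

Third, along such geodesics the Raychaudhuri equation reads

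$$
\dot\vartheta=-\tfrac12\vartheta^2-\sigma_{ab}\sigma^{ab}-R_{ab}\ell^a\ell^b\le0 . \tag{A1}
$$

Let $\mathcal J$ be the cross-sectional area element, normalized to $1$ at the start. If initially $\vartheta\le0$, then $\mathcal J$ is nonincreasing. It is also the Jacobian of the map that follows the geodesics to a slice.

We estimate areas with the area formula for rectifiable sets [20], so the fronts need not be smooth.

**Lemma 1.** *On a slice with $\tau\ge T$, every $C$ enclosing $S_s$ has $|C|\ge\mathcal A(s)$.*

*Proof.* Project $r\ge s$ onto $S_s$ along the curves in the slice orthogonal to the spheres. The differential annihilates the normal direction and multiplies tangential area by $\sqrt{P(s,\theta)/P(r,\theta)}\le1$. Its Jacobian is therefore at most $1$ on every two-plane. Since $C$ meets every one of the curves, the area formula gives the claim. ∎

The same proof applies to any mean-convex foliation outside $B$. The Jacobian is then strictly below $1$ outside $B$, so equality forces the closed set $C\cap B$ to have full measure in $B$. This gives the minimizing property in (i).

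**Lemma 2.** *If $F$ contains a sphere $S_s$ with $s>r_0$ at a time $\tau\ge T$, then $\mathcal A(s)\le A_0$.*

*Proof.* We first examine the inner boundary after the time $T$. There are two cases.

If $\Delta\ge0$ on an interval $[r_0,r_0+\eta]$, the causal field $L+\Delta N$ preserves $r$. It transports the collar supplied by (iv) to all later times, so the whole inner boundary lies in the interior of $F$.

Otherwise $\Delta<0$ on an interval $(r_0,r_0+\eta]$. There $dr$ is timelike and $N(r)<0$, so $r$ decreases along future causal curves. No such curve can leave the boundary after $T$.

Now let $p$ be a point with $r>r_0$ on the boundary of $F\cap\Sigma_\tau$ in $\Sigma_\tau$. Take a causal curve to $p$ from the region bounded by $B$. If the curve touched $r=r_0$, its last contact would lie in the interior of $F$, by the two cases above. The deformation property would then put $p$ in the interior of $F$ as well.

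So the curve avoids the inner boundary and cannot be made timelike. It is therefore an outgoing null normal geodesic of $B$, with no focal point before $p$. Its initial expansion is zero.

Let $G_\tau\subset B$ be the set of starting points of these geodesics. The part of the boundary of $F\cap\Sigma_\tau$ in $r\ge s$ encloses $S_s$. Lemma 1 and the area formula give

$$
\mathcal A(s)\le\int_{G_\tau}\mathcal J_\tau\,dA\le A_0 . \tag{A2}
$$

This proves the lemma. ∎

**Lemma 3.** *Let $\mathcal N$ be a smooth null hypersurface with zero expansion and shear, and let (ii) hold on both sides of it. Then the Einstein tensor satisfies $G^a{}_b\ell^b=-\mu\ell^a$ on $\mathcal N$, and $\mu$ is constant along the generators $\ell$.*

*Proof.* Locally write $\ell=-\nabla u$, where $u$ is an optical function vanishing on $\mathcal N$. Set $Y^a=G^{ab}\ell_b$. By Eq. (A1), the nonnegative function $G(\ell,\ell)$ vanishes on $\mathcal N$. Hence its gradient vanishes there too. Also, $\ell$ minimizes $G(k,k)$ on the null cone, so $Y=-\mu\ell$ on $\mathcal N$.

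The symmetric tensor $\nabla_a\ell_b$ annihilates $\ell$ and vanishes on pairs of vectors tangent to $\mathcal N$. Thus $\nabla_a\ell_b=\ell_a\omega_b+\omega_a\ell_b$, with $\omega\cdot\ell=0$. The Bianchi identity gives $\nabla_aY^a=G^{ab}\nabla_a\ell_b=0$ on $\mathcal N$.

We compute the same divergence in a null frame $(\ell,n,e_1,e_2)$ with $g(\ell,n)=-1$:

$$
\nabla_aY^a=-g(\nabla_\ell Y,n)-g(\nabla_nY,\ell)+\sum_Ag(\nabla_{e_A}Y,e_A)=-\ell(\mu)-n\big(G(\ell,\ell)\big)-\mu\vartheta .
$$

The last two terms vanish, so $\ell(\mu)=0$. ∎

## Appendix B: Derivation of the exact inequality

### The existence of the horizon

Suppose that $F$ contains a point $p$ with $\tau\ge T$ such that $\Delta>0$ on $[r(p),\infty)$. Following $L$ from $p$, we reach arbitrarily large radii $s$. On a large cylinder $r=s$ the field $\partial_v$ is timelike. By moving slowly enough in the angles, we can reach every point of a sufficiently late sphere $S_s$. Lemma 2 then gives $\mathcal A(s)\le A_0$ for all large $s$, which is false.

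By (iv), $F\cap\Sigma_T$ contains a collar of $r=r_0$. Therefore $\Delta$ has a zero beyond $r_0$, so $h\ge0$ and $r_+>r_0$. Since $r_+r_-=a^2+Q^2\ge0$, we also have $M>0$. The same argument shows that

$$
F\cap\{\tau\ge T\}\subset\{r\le r_+\}. \tag{B1}
$$

### The inner-horizon inequality

If $r_0\ge r_-$, the collar contains a sphere $S_s$ with $r_-<s<r_+$. There $\Delta<0$, so Eq. (5) and Lemma 2 give

$$
A_0\ge\mathcal A(s)\ge4\pi(s^2+a^2)>A_- .
$$

If $r_0<r_-$, then $\Delta>0$ on $[r_0,r_-)$. The flow of $L$ carries $S_{r_0}\subset F$ onto a later sphere $S_s$ for every $s\in(r_0,r_-)$. Hence $\mathcal A(s)\le A_0$. Letting $s\uparrow r_-$ gives $A_-\le A_0$.

### The outer-horizon inequality

Fix $s>r_+$ and let $E_s=\{\tau=T,\ r\ge s\}$. By Eq. (B1), its causal past is disjoint from $F$. That past therefore avoids both $B$ and the inner boundary. By the speed bound, it contains all points of $\Sigma_0$ with sufficiently large $r$. Its boundary $C_s$ in $\Sigma_0$ is thus compact and encloses $B$.

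Each point of $C_s$ is joined to $E_s$ by a causal curve but by no timelike curve. The curve is a null geodesic that arrives along the outgoing normal of $S_s$, with no focal point in between. Since $\Delta(s)>0$, Eqs. (6) and (7) show that its expansion toward the past is negative at $S_s$.

Let $G'_s\subset S_s$ be the set of arrival points. Then (i) and Eq. (A1) give

$$
A_0\le|C_s|\le\int_{G'_s}\mathcal J\,dA\le\mathcal A(s). \tag{B2}
$$

Letting $s\downarrow r_+$ gives $A_0\le A_+$.

### The saturation of the inequalities

We first show that, in either case of equality, a null hypersurface with $\vartheta=\sigma=0$ joins $B$ to a section of a final horizon.

*Suppose that $A_0=A_+$.* Identify the spheres by their angular coordinates. By Eq. (B2), the measure of the complement of $G'_s$ tends to zero as $s\downarrow r_+$. Every point of $S_{r_+}$ is therefore a limit of points of $G'_s$.

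The corresponding geodesics stay in a compact set and avoid $F$, which contains a neighborhood of the inner boundary. Their limits show that every outgoing normal geodesic of $S_{r_+}$ extends back to $\Sigma_0$. This defines a smooth map $\Psi:S_{r_+}\to\Sigma_0$, which is the $C^1$ limit of the maps for $S_s$.

Along each limiting geodesic, $\mathcal J$ is nonincreasing toward the past. Equation (B2) gives $\int\mathcal J\,dA\ge A_+$ at $\tau=0$. Hence $\mathcal J\equiv1$, and Eq. (A1) gives $\vartheta=\sigma=0$.

The image of $\Psi$ encloses $B$, since each $C_s$ does, and its area is at most $A_0$. By (i) it contains $B$. The closed set $\Psi^{-1}(B)$ then has full measure, so it is the whole sphere. Thus $\Psi$ is a local isometry from one sphere onto another, and hence an isometry. The geodesics do not enter the interior of $F$, so they leave $B$ along its horizon generators.

*Suppose that $A_0=A_-$.* Then $r_0<r_-$, and the whole inner boundary lies in the interior of $F$. The sets $G_\tau$ in Eq. (A2) are therefore closed. They shrink as $\tau$ increases, and $\mathcal J_\tau$ is nonincreasing.

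The time at which the flow of $L$ reaches $S_s$ diverges as $s\uparrow r_-$. Equation (A2) consequently gives $\int_{G_\tau}\mathcal J_\tau\,dA\ge A_0$ for every $\tau$. Hence $G_\tau=B$ and $\mathcal J_\tau\equiv1$. The front is an immersed null hypersurface with $\vartheta=\sigma=0$.

The evolution equations for expansion and shear now give $R_{ab}\ell^a\ell^b=0$ and $\Psi_0=0$, where $\Psi_0$ is the Weyl component along the generator $\ell$. For $\tau>T$, this forces $\ell$ to be proportional to $L$ or $N$. If $Q\ne0$, these are the only null directions with $R_{ab}\ell^a\ell^b=0$. If $Q=0$, they are the only principal directions of the nonzero type D Weyl tensor.

A null hypersurface ruled by a principal congruence has the expansion of that congruence. The expansions listed in Sec. II vanish only for $L$ at $\Delta=0$. So the front lies in a final horizon, and its generators map $B$ isometrically onto a section of it.

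In both cases we have an isometry between $B$ and a final horizon section, of radius $r_*>0$. By Lemma 3, it preserves $\mu$. On a KN horizon of radius $r_*$, the Gauss curvature [21] and $\mu$ are

$$
K=\frac{(r_*^2+a^2)(r_*^2-3a^2\cos^2\theta)}{\rho^6},\qquad \mu=\frac{Q^2}{\rho^4}.
$$

The three invariants

$$
\text{area}=4\pi(r_*^2+a^2),\qquad\max K=\frac{r_*^2+a^2}{r_*^4},\qquad\max\mu=\frac{Q^2}{r_*^4}
$$

determine $r_*$, $a^2$ and $Q^2$. They therefore determine $M=(r_*^2+a^2+Q^2)/2r_*$. The initial and final values agree, which completes the proof of Theorem 1. ∎

### Approximately stationary final states

We now prove Theorem 2. Constants below depend only on the fixed data in its statement. Areas on late slices differ from their KN values by a factor $1+O(\varepsilon)$.

The field $V=L+\tfrac12\Delta N$ satisfies $V(r)=\Delta/2$. It has KN squared norm $-2\rho^2\Delta$, and its components are $O(r^2)$. So there is a constant $C_1$ such that $V$ is timelike for $g$ wherever $\Delta>C_1\varepsilon r^2$. The same holds for $L+\Delta N$.

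Since $\Delta(r_0)\neq0$, for small $\varepsilon$ either $L+\Delta N$ or $dr$ is timelike near $r_0$. The proof of Lemma 2 therefore applies, with an error $O(\varepsilon)$ in the relative area.

Repeat the argument for the existence of the horizon, with $V$ in place of $L$. It shows that

$$
\{r\ge r_0:\ \Delta\le C_1\varepsilon r^2\}
$$

is nonempty. For small $\varepsilon$ this set is a uniformly bounded interval $[r_1,r_2]$. The same argument confines $F$ to $r\le r_2$ for $\tau\ge T$.

If $r_1=r_0$, use the collar in $F$. Otherwise use the flow of $V$ toward $r_1$. In both cases $A_0\ge\mathcal A(r_1)-C\varepsilon$. Since $\Delta(r_1)\le C\varepsilon$, Eq. (5) gives

$$
A_0\ge4\pi(r_1^2+a^2)-C\varepsilon .
$$

By Eqs. (6) and (7), the KN outgoing expansion of a sphere just outside $r_2$ is at least a fixed positive multiple of $\Delta$. The expansion for $g$ differs from it by $O(\varepsilon)$, so it is positive if $C_1$ was chosen large enough. The proof of Eq. (B2) applies. Since $\Delta(r_2)\ge0$, it gives

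$$
A_0\le4\pi(r_2^2+a^2)+C\varepsilon .
$$

Thus $|A_0-4\pi(r^2+a^2)|\le C\varepsilon$ for some $r\in[r_1,r_2]$. At this radius we use the identity

$$
\left(M-\frac{Q^2+r^2+a^2}{2M}\right)^2-h=\frac{\Delta\,(r^2+2Mr+a^2+Q^2)}{4M^2}.
$$

Its right side is at most $C\varepsilon$, and Eq. (11) follows. ∎

## Appendix C: Trapped surfaces in superextremal KN spacetimes

We prove Theorem 3. Since $\Delta>0$, we can use the Boyer-Lindquist time $t$. Consider the separable function

$$
u=t-\int\frac{\sqrt U}{\Delta}\,dr-|a|\sin\theta ,
$$

of the type studied in [22, 23]. Away from the axis,

$$
\rho^2|\nabla u|^2=-\frac{(r^2+a^2)^2}{\Delta}+a^2\sin^2\theta+\frac U\Delta+a^2\cos^2\theta=0 .
$$

The null vector $k=-\nabla u$ is future directed, because $k(t)=P/(\rho^2\Delta)>0$. Its expansion is

$$
-\Box u=\frac1{\rho^2}\left[\frac{U'}{2\sqrt U}+|a|\left(\frac1{\sin\theta}-2\sin\theta\right)\right]\ge\frac1{\rho^2}\left[\frac{U'}{2\sqrt U}-|a|\right].
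$$

This is positive, since $U'>0$ and

$$
U'^2-4a^2U=4\left[(2r^3+Ma^2)^2+3a^2r^4+a^4Q^2\right]>0 .
$$

Let $S$ be a closed spacelike surface in the region, and let $p$ minimize $u$ on $S$. If $a\ne0$, then $p$ is not on the axis. Indeed, the axis is a timelike two-surface, so some curve $\gamma(z)$ in $S$ through an axis point leaves it at a nonzero rate. The term $-|a|\sin\theta$ then gives $u(\gamma(z))+u(\gamma(-z))<2u(\gamma(0))$ for small $z\ne0$. If $a=0$, the function $u$ is smooth on the axis and $-\Box u=2/r$.

Thus $u$ is smooth at $p$, and $k$ is normal to $S$ there. Because $u$ is an optical function, the trace of its Hessian over $T_pS$ equals $\Box u$. The expansion of $S$ along $k$ is therefore

$$
\vartheta_k=\nabla_S^2u-\Box u>0
$$

at $p$, where $\nabla_S^2$ is the intrinsic Laplacian of $S$. ∎
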